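\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,mathrsfs}
\newtheorem{theorem}{Theorem}
\newtheorem{assumption}{Assumption}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{problem}{Problem}
\newtheorem{remark}{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\T}{\mathrm{T}}

\begin{document}

\title{Stabilization of Switched Linear Systems by One Constant Gain per Mode: The Optimal Decay Rate and a Hautus-Type Criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper solves the problem of stabilizing a continuous-time switched linear system by one constant state feedback gain per mode and a designed periodic switching signal. The order of the system and the numbers of modes and inputs are arbitrary. The best achievable decay rate is shown to equal that of the fixed part of the system, which consists of the irreducible blocks shared by all closed loops. Consequently, every decay rate is achievable if and only if the system is controllable and passes a finite Hautus-type test at matrix arguments. This condition remains necessary when the switching may depend on the state. It also gives the exact number of additional gains, or the exact order of a dynamic controller, required by a controllable system that fails the test. The proof constructs a parameterized gain that contracts volume as fast as desired and, at the same time, allows the switching signal to distribute the contraction evenly over all directions. An example for which no averaged system is stabilizable illustrates the results.
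\end{abstract}

\section{Introduction}

A linear time-invariant system can be given any decay rate by a constant state feedback if and only if it is controllable \cite{wonham}, and this can be checked by a rank test at the open-loop eigenvalues \cite{hautus}. For a switched linear system whose switching signal is a design variable, the corresponding controller consists of one constant gain for each mode and a switching law. Deciding what such a controller can achieve is one of the basic synthesis problems for switched systems \cite{sungebook,sungesurvey}.

Controllability of these systems is well understood. It holds if and only if the input directions generate the state space under the system matrices \cite{sungelee,xiewang03}. Unlike in the time-invariant case, however, controllability does not guarantee that stabilizing gains exist. Elementary third-order examples show this (one is given in Section \ref{sec4}).

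The standard sufficient condition for stabilization is that some weighted average of the modes be stabilizable \cite{sungebook,xiewang05}. Artstein and Ronen \cite{artstein} characterized classes of systems for which stabilization persists as the gain is increased. Further designs treat third-order systems \cite{sun20}, special classes of continuous-time systems \cite{zhupeng}, and reversible discrete-time systems \cite{zhusun}. Recent results for externally generated switching \cite{colonius,lima,picchiotti} concern a different problem. To the best of our knowledge, no necessary and sufficient condition has been available for continuous-time systems of general order, even with two modes and a single input.

In this paper, we give such a condition. We associate with the system an input-free switched system, called its fixed part, which plays the role of the fixed modes in decentralized control \cite{wangdavison}. Theorem \ref{thrate} shows that the optimal decay rate under constant gains and periodic switching is exactly that of the fixed part. Theorem \ref{thrapid} shows that every rate is achievable if and only if the system is controllable and $m\ge\nu$. Here $m$ is the total number of input channels, and the integer $\nu$ is computed from finitely many linear matrix equations. The minimal number of gains, the minimal order of a dynamic state feedback, and a separation principle follow as corollaries.

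The difficulty lies in the sufficiency. Reaching all directions may require many visits to the same mode, and the same gain acts during every visit. The transition matrix is thus a nonlinear function of the gain, and pole placement for a lifted system does not apply.

We handle this by giving the gains and the switching signal separate tasks. First, we show that for almost all gains the closed loop consists of its fixed part and a single block that generates the full matrix Lie algebra. Second, we shift a group of poles of one mode to the vicinity of the line $\Re(s)=-\gamma$. This makes the trace of that mode very negative. The shift is arranged so that, for a certain path with two segments, the transition matrix has negative eigenvalues of largest and smallest modulus. Third, we prove that this one spectral property allows the switching signal to realize, up to a scalar, every orientation-preserving map on the block. The contraction of volume can then be turned into contraction of every direction.

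\textbf{Notation:} For a matrix $M$, the symbols $M^{\T}$, $\|M\|$, $\im M$, $\tr M$ and $\rho(M)$ stand for its transpose, 2-norm, column space, trace and spectral radius. The group of real $q\times q$ matrices with positive determinant is $\mathrm{GL}^{+}(q)$, and $\mathrm{SO}(q)$ is its orthogonal subgroup. A \emph{tuple of size $d$} is a list $S=(S_1,\ldots,S_N)$ of complex $d\times d$ matrices. A subspace is invariant under $S$ if it is invariant under every $S_i$. A tuple of size $d\ge1$ is \emph{irreducible} if $0$ and $\mathbf{C}^d$ are its only invariant subspaces. Every tuple is similar to a block triangular one with irreducible diagonal blocks. These blocks are unique up to order and similarity, and are called its \emph{factors}; they are always counted with multiplicity. A set is \emph{Zariski open} if its complement is algebraic. The real points of a nonempty Zariski open subset of $\mathbf{C}^k$ are dense in $\mathbf{R}^k$.

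\section{Problem Formulation and Preliminaries}

\subsection{Problem Formulation}

Consider the switched linear system
\begin{equation}
\dot x=A_{\sigma(t)}x+B_{\sigma(t)}u,\qquad x\in\mathbf{R}^n,\quad \sigma(t)\in\{1,\ldots,N\},\label{sys}
\end{equation}
in which both the input $u$ and the piecewise constant signal $\sigma$ are to be designed. After redundant channels are deleted, each $B_i\in\mathbf{R}^{n\times m_i}$ has full column rank. We allow $m_i=0$, and we put $m=m_1+\cdots+m_N$. The feedback $u=K_{\sigma(t)}x$ produces the closed-loop tuple
\[
F(K)=(F_1,\ldots,F_N),\qquad F_i=A_i+B_iK_i .
\]
The gain $K=(K_1,\ldots,K_N)$ is regarded as an $m\times n$ matrix, and is real unless stated otherwise.

A \emph{path} is a finite sequence $\pi=((i_1,t_1),\ldots,(i_s,t_s))$ of modes and positive durations. Its total duration is $|\pi|=t_1+\cdots+t_s$. For a tuple $S$, define
\[
\Phi_S(\pi)=\ee^{t_sS_{i_s}}\cdots\ee^{t_1S_{i_1}},\qquad
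\beta(S)=\inf_{\pi}\frac{\ln\rho(\Phi_S(\pi))}{|\pi|}.
\]
Thus $\beta(S)$ is the best exponential growth rate under periodic switching. Nothing is gained by using other signals that are independent of the initial state. Indeed, if the transition matrix of such a signal is $O(\ee^{rt})$, then its initial segments show that $\beta(S)\le r$.

The eigenvalues of $\Phi_S(\pi)$, and hence $\beta(S)$, depend only on the factors of $S$. For the empty tuple we put $\rho=0$ and $\beta=-\infty$.

\begin{problem}\label{prob}
Determine $\beta^{*}=\inf_K\beta(F(K))$. In particular, characterize the systems that are stabilizable ($\beta^*<0$) and those that are stabilizable with an arbitrary decay rate ($\beta^*=-\infty$).
\end{problem}

\subsection{The Fixed Part and Discussions}

\begin{definition}\label{deffixed}
For an irreducible tuple $S$, let $\mu(S)$ be the minimum over $K$ of the multiplicity of $S$ as a factor of $F(K)$. The fixed part $G$ of system \eqref{sys} is the direct sum, over all similarity classes of irreducible tuples, of $\mu(S)$ copies of $S$.
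\end{definition}

The factors of $G$ are among those of every closed loop, including the open loop $F(0)$. Therefore
\begin{equation}
\beta^*\ge\beta(G).\label{lower}
\end{equation}

One source of fixed factors is familiar. Let $\mathcal V$ be the smallest subspace that contains every $\im B_i$ and is invariant under every $A_i$. System \eqref{sys} is controllable if and only if $\mathcal V=\mathbf{R}^n$ \cite{sungelee}, and we use this equality as the definition of controllability. The tuple $A^{\mathrm u}$ induced by $F(K)$ on $\mathbf{R}^n/\mathcal V$ does not depend on $K$, so its factors are fixed.

When $N\ge2$ there is a second source. For a tuple $S$ of size $d$, consider the linear space
\[
\mathcal X(S)=\{X\in\mathbf{C}^{n\times d}\ |\ \im(A_iX-XS_i)\subseteq\im B_i,\ i=1,\ldots,N\}.
\]
The following lemma is proved in Appendix A.

\begin{lemma}\label{lmhautus}
Let $S$ be irreducible of size $d$, and consider the equations
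\begin{equation}
(A_i+B_iK_i)X=XS_i,\qquad i=1,\ldots,N.\label{embed}
\end{equation}
If $\dim\mathcal X(S)>md$, then \eqref{embed} has a solution $X\ne0$ for every $K$. Otherwise, the complex gains for which it has such a solution form a proper algebraic subset of $\mathbf{C}^{m\times n}$.
\end{lemma}

A nonzero solution of \eqref{embed} is injective, since its kernel is invariant under $S$. Taking $K=0$, we see that $\dim\mathcal X(S)>md$ can hold for an irreducible $S$ only if $S$ is a factor of $(A_1,\ldots,A_N)$. We therefore define
\begin{equation}
\nu=\max_S\left\lceil\frac{\dim\mathcal X(S)}{d}\right\rceil ,\label{nu}
\end{equation}
where $S$ runs over the at most $n$ factors of $(A_1,\ldots,A_N)$ and $d$ is the size of $S$.

If $N=1$, the factors are the eigenvalues $s$ of $A_1$, and $\mathcal X(s)$ is isomorphic to the kernel of $[A_1-sI\ \ B_1]$. The inequality $m\ge\nu$ is then the Hautus test. If $N\ge2$, it does not follow from controllability.

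\subsection{Existing Solution}

Suppose that $(\sum_iw_iA_i,[B_1\ \cdots\ B_N])$ is controllable for some positive weights with sum one. Then the spectrum of $\sum_iw_iF_i$ can be assigned, and fast periodic switching gives $\beta^*=-\infty$ \cite{sungebook,xiewang05}. We will need only the case in which a single mode is controllable. For this case we use the parametric Lyapunov equation of \cite{zhou08}.

\begin{lemma}\label{lmple}
Let $(A,B)$ be a controllable pair. For all sufficiently large $\gamma$, the equation
\[
A^{\T}P+PA-PBB^{\T}P=-\gamma P
\]
has a positive definite solution $P(\gamma)$, and $\lim_{\gamma\to\infty}\ee^{t(A-BB^{\T}P(\gamma))}=0$ for every $t>0$.
\end{lemma}

Indeed, $P^{-1}$ is the solution $W$ of the linear equation $(A+\frac\gamma2I)W+W(A+\frac\gamma2I)^{\T}=BB^{\T}$. Hence $P$ and $P^{-1}$ are rational in $\gamma$ and grow at most polynomially. The limit follows from $A-BB^{\T}P=-P^{-1}(A^{\T}+\gamma I)P$.

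Averaging cannot solve Problem \ref{prob} in general. Controllability involves arbitrary products of the $A_i$, whereas an averaged system involves only powers of their linear combinations. In Section \ref{sec4} we give a system with $\beta^*=-\infty$ for which every average has an unstable uncontrollable eigenvalue.

\section{Main Result}

\subsection{Structure and Parametric Design of the Closed Loop}

The essential case is the one not covered by Lemma \ref{lmple}.

\begin{assumption}\label{ass}
System \eqref{sys} is controllable, and none of the pairs $(A_i,B_i)$ is controllable. The modes are numbered so that $m_1\ge1$.
\end{assumption}

\begin{theorem}\label{thstruct}
Let Assumption \ref{ass} hold. There exist an integer $q\ge1$ and a nonempty Zariski open set $\mathcal O\subseteq\mathbf{C}^{m\times n}$ such that, for every real $K\in\mathcal O$, a real change of coordinates brings the closed loop to the form
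\[
F_i=\begin{bmatrix}G_i(K)&*\\0&Q_i(K)\end{bmatrix},\qquad Q_i(K)\in\mathbf{R}^{q\times q},\quad i=1,\ldots,N,
\]
with the following properties.
\begin{enumerate}
\item The matrices $I,Q_1(K),\ldots,Q_N(K)$ generate $\mathbf{R}^{q\times q}$ as a Lie algebra. In particular, $Q(K)$ is irreducible.
\item The tuple $G(K)$ has the same factors as the fixed part $G$.
\item There are an integer $l\ge1$ and real gains $K(\gamma)\in\mathcal O$, defined for all large $\gamma$, for which $Q=Q(K(\gamma))$ satisfies
\begin{equation}
\tr Q_1=-l\gamma+O(1),\qquad \tr Q_i=O(1),\quad i\ne1,\label{trace}
\end{equation}
as $\gamma\to\infty$. Moreover, for every $M\in\mathrm{GL}^+(q)$ there are a path $\pi$ and a number $c>0$ such that
\begin{equation}
\Phi_Q(\pi)=cM.\label{assign}
\end{equation}
For fixed $\gamma$ and $M$ in a compact subset of $\mathrm{GL}^+(q)$, the quantities $c$ and $|\pi|$ and the number of segments of $\pi$ can be kept bounded.
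\end{enumerate}
\end{theorem}

The proof occupies Appendix B. By Item 2, only the block $Q$ has to be stabilized. By Item 3, the gain controls the determinant of its transition matrix, and the switching signal controls everything else.

\subsection{Solution to Problem \ref{prob}}

In the remaining results of this section, Assumption \ref{ass} is not imposed.

\begin{theorem}\label{thrate}
For every system \eqref{sys},
\[
\inf_K\beta(F(K))=\beta(G).
\]
In particular, the system is stabilizable by one constant gain per mode and periodic switching if and only if its fixed part is empty or is stabilizable by periodic switching alone.
\end{theorem}

\begin{proof}
In view of \eqref{lower}, it suffices to show that $\beta^*<r$ for every real $r>\beta(G)$. If $\mathcal V=0$, then $m=0$ and there is nothing to prove.

Otherwise, restrict the system to $\mathcal V$. The restricted system is controllable, and each of its gains extends to $\mathbf{R}^n$. The factors of $F(K)$ are those of its restriction to $\mathcal V$ together with those of $A^{\mathrm u}$. Hence $G$ consists of the fixed part of the restricted system and the factors of $A^{\mathrm u}$.

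Choose a path $\pi_0$ such that
\begin{equation}
\rho(\Phi_G(\pi_0))<\ee^{r|\pi_0|}.\label{pi0}
\end{equation}
This inequality survives when a short segment is appended. In each of the two cases below, we may therefore assume that $\pi_0$ visits mode $1$.

Suppose first that one of the restricted pairs, say the first, is controllable. Choose $K_1$ on $\mathcal V$ by Lemma \ref{lmple}, and set the other gains to zero. As $\gamma\to\infty$, the restriction of $\Phi_{F(K)}(\pi_0)$ to $\mathcal V$ tends to zero. The remaining eigenvalues are eigenvalues of $\Phi_G(\pi_0)$. By \eqref{pi0}, $\beta(F(K))<r$ for large $\gamma$.

Suppose next that the restricted system satisfies Assumption \ref{ass}, and use the gains in Item 3 of Theorem \ref{thstruct}. By Items 1 and 2, the factors of $F(K)$ are those of $G$ together with $Q$. Let $\tau_i$ be the time that $\pi_0$ spends in mode $i$. Since $\tau_1>0$, \eqref{trace} allows us to fix $\gamma$ so that
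\[
\delta\triangleq\frac{1}{q|\pi_0|}\sum_{i=1}^N\tau_i\tr Q_i<r .
\]
For each integer $p\ge1$, take a singular value decomposition
\[
\Phi_Q(\pi_0)^p=U_p\Sigma_pV_p^{\T},\qquad U_p,V_p\in\mathrm{SO}(q),\qquad \det\Sigma_p=\ee^{pq\delta|\pi_0|}.
\]
Let $\Pi\in\mathrm{SO}(q)$ be the matrix of a cyclic permutation of all $q$ coordinates, with the sign of one entry changed if necessary. Since $\mathrm{SO}(q)$ is compact, \eqref{assign} gives paths $\pi_p$ such that
\[
\Phi_Q(\pi_p)=c_pV_p\Pi U_p^{\T},
\]
where $c_p$ and $|\pi_p|$ are bounded independently of $p$.

Let $\hat\pi_p$ consist of $p$ repetitions of $\pi_0$ followed by $\pi_p$. Then $\Phi_Q(\hat\pi_p)=c_pV_p\Pi\Sigma_pV_p^{\T}$. Because $(\Pi\Sigma_p)^q=\pm(\det\Sigma_p)I$, we obtain
\begin{equation}
\rho(\Phi_Q(\hat\pi_p))=c_p\ee^{p\delta|\pi_0|}.\label{rhoQ}
\end{equation}
For the fixed part,
\begin{equation}
\rho(\Phi_G(\hat\pi_p))\le\|\Phi_G(\pi_p)\|\,\|\Phi_G(\pi_0)^p\|,\label{rhoG}
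\end{equation}
and the first norm on the right is bounded. Finally, $|\hat\pi_p|=p|\pi_0|+O(1)$. It follows from \eqref{pi0}--\eqref{rhoG} and the spectral radius formula that $\rho(\Phi_{F(K)}(\hat\pi_p))<\ee^{r|\hat\pi_p|}$ for large $p$. Thus $\beta(F(K))<r$.
\end{proof}

Equalizing growth rates by permuting directions is a device from smooth dynamics; see \cite{bdp}. In the present setting the permutation must be produced by the switching signal while the gains stay constant, and this is what Theorem \ref{thstruct} provides.

We next characterize stabilizability with an arbitrary rate.

\begin{theorem}\label{thrapid}
The following statements about system \eqref{sys} are equivalent.
\begin{enumerate}
\item For every $r>0$ there are a gain $K$, a periodic switching signal and a constant $c$ such that all closed-loop solutions satisfy $\|x(t)\|\le c\,\ee^{-rt}\|x(0)\|$.
\item For every $r>0$ there is a gain $K$ such that each initial state admits a switching signal, possibly depending on that state, for which $\|x(t)\|=O(\ee^{-rt})$.
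\item The system is controllable and $m\ge\nu$, where $\nu$ is given by \eqref{nu}.
\item The fixed part is empty.
\item Either some pair $(A_i,B_i)$ is controllable, or $m\ge1$ and $F(K)$ is irreducible for some $K$.
\end{enumerate}
\end{theorem}

\begin{proof}
Theorem \ref{thrate} gives $4\Rightarrow1$, and $1\Rightarrow2$ is immediate.

$5\Rightarrow4$. If $(A_i,B_i)$ is controllable, two gains can give $F_i$ disjoint spectra, so no factor is fixed. If $F(K)$ is irreducible, it is the only candidate for a fixed factor. When $m\ge1$ it is not fixed, because the trace of some $F_i$ can be changed.

$4\Rightarrow5$. The tuple $A^{\mathrm u}$ is empty, so the system is controllable. If no pair is controllable, Theorem \ref{thstruct} shows that $F(K)$ is similar to the irreducible tuple $Q(K)$ for real $K\in\mathcal O$.

$2\Rightarrow3$. If $x(0)\notin\mathcal V$, the component of $x(t)$ in $\mathbf{R}^n/\mathcal V$ evolves under $A^{\mathrm u}$. Its decay rate is then bounded independently of $K$ and $\sigma$. Hence the system is controllable.

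Suppose that $\dim\mathcal X(S)>md$ for a factor $S$ of size $d$. For any $K$, Lemma \ref{lmhautus} gives a solution $X\neq0$ of \eqref{embed}. The real subspace $\{\Re(X\zeta)\,|\,\zeta\in\mathbf{C}^d\}$ is nonzero and invariant under $F(K)$. Equip it with the norm
\[
\|x\|_*=\min\{\|\zeta\|\ |\ \Re(X\zeta)=x\}.
\]
In this norm, each $F_i$ has norm at most $a=\max_i\|S_i\|$. Solutions in this subspace therefore satisfy $\|x(t)\|_*\ge\ee^{-at}\|x(0)\|_*$ under every switching signal. Since $a$ does not depend on $K$, this contradicts Statement 2.

$3\Rightarrow4$. By $5\Rightarrow4$, we may assume that Assumption \ref{ass} holds. Suppose that $G$ is nonempty. For each real $K\in\mathcal O$, the block $G(K)$ has a minimal nonzero invariant subspace. The restriction to it is a factor $S$ of $G$, and hence of $(A_1,\ldots,A_N)$. Thus \eqref{embed} has a nonzero solution for one of the finitely many factors in \eqref{nu}. By $m\ge\nu$ and Lemma \ref{lmhautus}, all such $K$ lie in a proper algebraic set. This contradicts the density of the real points of $\mathcal O$.
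\end{proof}

For a controllable system with $m<\nu$, the difference $\nu-m$ determines exactly how much the controller must be enlarged.

\begin{corollary}\label{cormin}
Let system \eqref{sys} be controllable.
\begin{enumerate}
\item Suppose that mode $i$ is given $g_i\ge1$ constant gains, among which the switching law may choose. Every decay rate is achievable if and only if $\sum_ig_im_i\ge\nu$.
\item Consider dynamic state feedback of order $\kappa$,
\[
\dot\xi=H_\sigma\xi+J_\sigma x,\qquad u=K_\sigma x+L_\sigma\xi,\qquad\xi\in\mathbf{R}^{\kappa}.
\]
Every decay rate of $(x,\xi)$ is achievable if and only if $m+(N-1)\kappa\ge\nu$.
\end{enumerate}
\end{corollary}

\begin{proof}
For Item 1, list mode $i$ exactly $g_i$ times. This preserves controllability and $\nu$, and replaces $m$ by $\sum_ig_im_i$. Now apply Theorem \ref{thrapid}.

For Item 2, the controller is a static feedback for the controllable system with modes $(A_i\oplus0,\,B_i\oplus I_\kappa)$. This system has $m+N\kappa$ input channels, and each space $\mathcal X(S)$ gains $\kappa d$ dimensions. By Theorem \ref{thrapid} and the observation after Lemma \ref{lmhautus}, every rate is achievable if and only if
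\[
\dim\mathcal X(S)+\kappa d\le(m+N\kappa)d
\]
for all irreducible $S$. The inequality is automatic unless $S$ is a factor of $(A_1,\ldots,A_N)$, which gives the claim.
\end{proof}

Suppose now that only $y=C_\sigma x$ is measured, and consider the observer-based controller
\[
\dot{\hat x}=A_\sigma\hat x+B_\sigma u+L_\sigma(C_\sigma\hat x-y),\qquad u=K_\sigma\hat x.
\]
The regulator and the observer must share one switching signal, so separation is not automatic. Let $G^{\mathrm o}$ be obtained by applying Definition \ref{deffixed} to the tuples $E(L)=(A_i+L_iC_i)_{i=1}^N$.

\begin{corollary}\label{corsep}
The infimum over $K$ and $L$ of $\beta$ for the observer-based closed loop is $\beta(G\oplus G^{\mathrm o})$.
\end{corollary}

\begin{proof}
In the coordinates $(x,x-\hat x)$, the closed loop is block triangular with diagonal blocks $F(K)$ and $E(L)$. For any real tuple $E$, adjoin $E$ to system \eqref{sys} as a decoupled block without input. Theorem \ref{thrate} then gives
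\[
\inf_K\beta(F(K)\oplus E)=\beta(G\oplus E).
\]
The required infimum is therefore $\inf_L\beta(G\oplus E(L))$.

By the decomposition in the proof of Theorem \ref{thrate} and Item 2 of Theorem \ref{thstruct}, $G$ has the same factors as a real tuple. Also, transposing a tuple preserves $\beta$, as is seen by reversing paths. Applying the displayed identity to the modes $(A_i^{\T},C_i^{\T})$, with $G^{\T}$ adjoined, completes the proof.
\end{proof}

\begin{remark}
Controllability alone suffices when $m\ge n-1$, and in particular in the plane. For $m\ge n$ this follows from $\nu\le n$. For $m=n-1$, take a nonzero row $y$ that annihilates every $B_i$. By controllability, some $yA_i$ is independent of $y$. The equation $yA_iX=yXS_i$ then imposes $d$ independent conditions on $X\in\mathcal X(S)$, so $\nu\le n-1$.
\end{remark}

\begin{remark}
If Assumption \ref{ass} holds and $G$ is empty, we may take $\pi_0=((1,1))$ in the proof of Theorem \ref{thrate}. Each period is then a long stay in mode $1$ followed by a bounded number of switchings. Any decay rate is thus compatible with an arbitrarily small average switching frequency. The proof gives no quantitative bound on the overshoot or on the shortest dwell time.
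\end{remark}

\section{A Numerical Example}\label{sec4}

Consider system \eqref{sys} with two modes, $m_2=0$, and
\[
A_1=\begin{bmatrix}1&0&0\\1&1&0\\0&0&1\end{bmatrix},\qquad
B_1=\begin{bmatrix}1\\0\\0\end{bmatrix},\qquad
A_2=\begin{bmatrix}1&\delta&0\\0&1&0\\1&0&1\end{bmatrix}.
\]
It is controllable for every $\delta$. For every $w\in[0,1]$, the row $[0,\ 1-w,\ -w]$ annihilates $B_1$ and is a left eigenvector of $wA_1+(1-w)A_2$ with eigenvalue $1$. Hence no averaged system is stabilizable.

Let $\delta=0$. Every open-loop factor is the scalar pair $S=(1,1)$, and $\mathcal X(S)=\{x\,|\,x_1=0\}$. Thus $\nu=2>m$. By Lemma \ref{lmhautus}, every closed loop has a solution $\ee^{t}x(0)\neq0$, whatever the switching signal. By Corollary \ref{cormin}, either a second gain or a first-order dynamic controller makes every decay rate achievable.

Let $\delta=1$. The open-loop factors are now $(1,1)$ and the irreducible pair formed by the upper left $2\times2$ blocks of $A_1$ and $A_2$. The corresponding spaces $\mathcal X(S)$ have dimensions $1$ and $0$. Hence $\nu=1=m$, and one gain suffices by Theorem \ref{thrapid}.

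In this small example a design can be written down directly:
\[
K_1=-[\,2\gamma,\ \gamma^2,\ 2\gamma^2\,],\qquad \pi=((1,1),(2,1)).
\]
Put $\epsilon=\ee^{-\gamma}$. In the coordinates $(x_1,\,x_2+2x_3,\,x_3)$,
\[
\ee^{-2}\Phi_{F(K)}(\pi)=
\begin{bmatrix}1&1&-2\\2&2&-2\\1&\frac12&0\end{bmatrix}
\begin{bmatrix}(1-\gamma)\epsilon&-\gamma^2\epsilon&0\\ \epsilon&(1+\gamma)\epsilon&0\\0&0&1\end{bmatrix}.
\]
The characteristic polynomial of this product is
\[
z^3+\epsilon(2\gamma^2-\gamma-4)z^2-\epsilon(2\gamma^2+\gamma-4)z-\epsilon^2 .
\]
The growth rate is therefore $-\gamma/4+O(\ln\gamma)$. Some values are listed in Table 1.

\begin{center}
\textbf{Table 1}: Closed-loop growth rate for $\delta=1$\\[2pt]
\begin{tabular}{c|c|c|c|c}\hline\hline
$\gamma$&10&20&40&80\\\hline
$\frac12\ln\rho(\Phi_{F(K)}(\pi))$&$-0.15$&$-2.32$&$-6.98$&$-16.63$\\\hline\hline
\end{tabular}
\end{center}

Finally, the matrix arguments in \eqref{nu} cannot be replaced by scalars. Take the state $(x_0,Y)\in\mathbf{R}\times\mathbf{R}^{2\times3}$. Let $\dot x_0=u$, $\dot Y=0$ in mode $1$, and let $\dot x_0=0$, $\dot Y=S_iY+x_0E_i$ in modes $i=2,3$, where
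\[
S_2=S_3^{\T}=\begin{bmatrix}0&1\\0&0\end{bmatrix},\qquad
E_2=\begin{bmatrix}1&0&0\\0&1&0\end{bmatrix},\qquad
E_3=\begin{bmatrix}0&0&1\\0&0&0\end{bmatrix}.
\]
This system is controllable and has $m=1$. Since $S_2$ and $S_3$ have no common eigenvector, $\dim\mathcal X(s)\le1$ for every scalar tuple $s$. However, the subspace $x_0=0$ consists of three copies of the irreducible tuple $S=(0,S_2,S_3)$. Hence $\dim\mathcal X(S)\ge3>2=md$, and $S$ is a fixed factor.

\section{Conclusion}

We have determined what one constant gain per mode and periodic switching can achieve for a continuous-time switched linear system. The fixed part is the only limitation on the decay rate. It is absent exactly when the system is controllable and $m\ge\nu$. When it is present, what remains is the switching problem for an input-free system, which is the case $m=0$ of Problem \ref{prob} and so cannot be avoided. For state-dependent switching, the criterion for arbitrary rates is the same, but the optimal finite rate of a system with a nonempty fixed part is not determined here.

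\section*{Appendix}

\subsection*{A: The Proof of Lemma \ref{lmhautus}}

Since $B_i$ has full column rank, each $X\in\mathcal X(S)$ determines unique matrices $U_i(X)\in\mathbf{C}^{m_i\times d}$ with $A_iX+B_iU_i(X)=XS_i$. They depend linearly on $X$. Equations \eqref{embed} are equivalent to
\begin{equation}
X\in\mathcal X(S),\qquad K_iX=U_i(X),\quad i=1,\ldots,N.\label{KXU}
\end{equation}
For fixed $K$, these are $md$ homogeneous linear equations on $\mathcal X(S)$. This proves the first assertion.

The set of complex $K$ for which a nonzero solution exists is defined by the vanishing of minors, so it is algebraic. Suppose that it is all of $\mathbf{C}^{m\times n}$. Every nonzero solution is injective. For a given injective $X\in\mathcal X(S)$, the gains satisfying \eqref{KXU} form an affine space of dimension $m(n-d)$. Thus the pairs $(K,X)$ that satisfy \eqref{KXU} with $X$ injective form a variety of dimension $\dim\mathcal X(S)+m(n-d)$.

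This variety projects onto $\mathbf{C}^{m\times n}$. All fibers have dimension at least one, because $X$ can be scaled. Hence $\dim\mathcal X(S)+m(n-d)\ge mn+1$, that is, $\dim\mathcal X(S)>md$. This proves the second assertion.

\subsection*{B: The Proof of Theorem \ref{thstruct}}

We first allow complex gains. Let $\mathcal I=\{i\,|\,m_i\ge1\}$. For $i\in\mathcal I$, let $\mathcal R_i\subseteq\mathbf{C}^n$ be the reachable subspace of the pair $(A_i,B_i)$. By Assumption \ref{ass}, it is nonzero and proper.

The characteristic polynomial of $F_i$ is $f_ih_i$, where $f_i$ belongs to the restriction to $\mathcal R_i$ and $h_i$ to the quotient. The polynomial $h_i$ is real, does not depend on $K$, and divides the characteristic polynomial of $A_i$. The polynomial $f_i$ can be assigned arbitrarily \cite{wonham}.

Let $\mathcal O_0$ be the set of gains for which every $f_i$ has simple roots, none of which is an eigenvalue of $A_i$. It is nonempty and Zariski open. We call these roots and their eigenvectors \emph{movable}. For $K\in\mathcal O_0$,
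\begin{equation}
\mathbf{C}^n=\mathcal R_i\oplus\ker h_i(F_i),\label{split}
\end{equation}
and the movable right eigenvectors of $F_i$ form a basis of $\mathcal R_i$.

Let $\mathcal Z_i(K)$ be the largest $F(K)$-invariant subspace of $\ker h_i(F_i)$. It is the common kernel of the matrices $h_i(F_i)w(F(K))$, where $w$ runs over the words of length less than $n$ in $N$ letters. These matrices are polynomial in $K$. Hence all dimensions $\dim\mathcal Z_i(K)$ take their minimal values on a nonempty Zariski open set $\mathcal O_1\subseteq\mathcal O_0$. On $\mathcal O_1$ these subspaces have local bases that are rational in $K$. Put
\[
\mathcal Z(K)=\mathcal Z_1(K),\qquad q=n-\dim\mathcal Z(K)\ge1 .
\]
Let $G(K)$ and $Q(K)$ be the tuples induced on $\mathcal Z(K)$ and $\mathbf{C}^n/\mathcal Z(K)$. For real $K$, the subspace $\mathcal Z(K)$ has a real basis, which gives the required block form.

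The main step of the next proof is a variant of Heymann's argument \cite{heymann}.

\begin{lemma}\label{lmcyc}
There is an open ball $\mathcal B\subseteq\mathcal O_1$ on which the movable eigenvalues and their left and right eigenvectors are holomorphic, and on which the following holds. All $\mathcal Z_i(K)$, $i\in\mathcal I$, equal $\mathcal Z(K)$, and this subspace contains every proper $F(K)$-invariant subspace.
\end{lemma}

\begin{proof}
Movable eigenvalues are simple, so holomorphic choices exist on a small ball. Let $v(K)$ be a movable right eigenvector of $F_i$, with eigenvalue $\lambda(K)$. Let $\mathcal U(K)$ be the smallest $F(K)$-invariant subspace containing $v(K)$. Its dimension is the rank of a holomorphic matrix. After passing to a smaller ball, we may assume that this dimension is a constant $s$, and likewise for each of the finitely many other movable eigenvectors. Fix $K$ in this ball. We show that $\mathcal U(K)=\mathbf{C}^n$.

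Suppose first that $s=1$. We have $v=(\lambda I-A_i)^{-1}B_iK_iv$. For $(\lambda',\eta')$ near $(\lambda,K_iv)$, the vector
\[
v'=(\lambda'I-A_i)^{-1}B_i\eta'\in\mathcal R_i
\]
is near $v$. Hence there is $K_i'$ near $K_i$ with $K_i'v'=\eta'$, and then $(A_i+B_iK_i')v'=\lambda'v'$. It follows that $v'$ spans $\mathcal U(K')$ for every choice of $K_j'$ near $K_j$, $j\ne i$. So $v'$ is an eigenvector of all these matrices $A_j+B_jK_j'$.

The vectors $v'$ span $\mathcal R_i$, because a row that annihilates all of them annihilates $(zI-A_i)^{-1}B_i$ identically in $z$. Therefore $\mathcal R_i$ is invariant under $A_j+B_jK_j'$ for all $K_j'$ near $K_j$. Since $\mathcal R_i\ne0$, this implies $\im B_j\subseteq\mathcal R_i$ and $A_j\mathcal R_i\subseteq\mathcal R_i$. Both inclusions also hold for $j=i$. Controllability now gives $\mathcal R_i=\mathbf{C}^n$, contrary to Assumption \ref{ass}.

Thus $s\ge2$. Choose a basis $u_1=v,u_2,\ldots,u_s$ of $\mathcal U(K)$ in which each $u_a$ with $a\ge2$ is the image of an earlier basis vector under one of $F_1,\ldots,F_N$. Let $k$ be a row with $ku_a=0$ for $a<s$ and $ku_s=1$. Given $j\in\mathcal I$ and $\eta\in\mathbf{C}^{m_j}$, obtain $K'$ by replacing $K_j$ with $K_j+\epsilon\eta k$, where $\epsilon\ne0$ is small.

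The tuples $F(K')$ and $F(K)$ agree on $u_1,\ldots,u_{s-1}$. Hence $v$ is still the chosen eigenvector, up to scale, and all of $u_1,\ldots,u_s$ belong to $\mathcal U(K')$. Equality of dimensions gives $\mathcal U(K')=\mathcal U(K)$. Consequently,
\[
\epsilon B_j\eta=F_j(K')u_s-F_j(K)u_s\in\mathcal U(K).
\]
So $\mathcal U(K)$ contains every $\im B_j$ and is invariant under every $A_j$. By controllability it is $\mathbf{C}^n$.

A proper invariant subspace therefore contains no movable eigenvector. It splits along the spectral decomposition \eqref{split}, so it lies in $\ker h_i(F_i)$, and hence in $\mathcal Z_i(K)$, for every $i\in\mathcal I$. Each $\mathcal Z_i(K)$ is itself proper and invariant, so they all coincide.
\end{proof}

\noindent\textbf{\emph{Proof of Item 1}}:
Take $K\in\mathcal B$ and a movable eigenvalue $\lambda$ of $F_1$, with left eigenvector $\ell$. We have $\ell B_1\ne0$, since $\lambda$ is not an eigenvalue of $A_1$. Choose $\eta$ with $\ell B_1\eta\ne0$. Replacing $K_1$ by $K_1+t\eta\ell$ moves $\lambda$ to $\lambda+t\ell B_1\eta$. The other eigenvalues do not move, because $F_1$ is unchanged on $\ker\ell$. By a small shift of this kind within $\mathcal B$, we may assume that the three sets
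\begin{equation}
\{\lambda-\theta\},\qquad\{\theta-\lambda\},\qquad\{0\}\cup\{\theta-\theta'\}\label{three}
\end{equation}
are disjoint, where $\theta,\theta'$ run over the other eigenvalues of $F_1$.

By Lemma \ref{lmcyc}, $Q=Q(K)$ is irreducible. Since $\mathcal Z(K)\subseteq\ker h_1(F_1)$, the number $\lambda$ is a simple eigenvalue of $Q_1$. Choose a basis of $\mathbf{C}^q$ in which $Q_1=\lambda\oplus Q_1'$, and let $v$ be the first basis vector. For this partition, let $\mathcal E_+$, $\mathcal E_-$ and $\mathcal E_0$ be the spaces of strictly upper block triangular, strictly lower block triangular, and block diagonal matrices. They are the spectral subspaces of the map $M\mapsto[Q_1,M]$ for the three sets in \eqref{three}.

The complex Lie algebra $\mathfrak g$ generated by $I,Q_1,\ldots,Q_N$ is invariant under this map. Hence it is the direct sum of its intersections $\mathfrak g_+$, $\mathfrak g_-$, $\mathfrak g_0$ with these three spaces.

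The subspace $\mathbf{C}v+\mathfrak g_-v$ is invariant under $\mathfrak g$. Indeed, $\mathfrak g_+$ maps $\mathbf{C}^q$ into $\mathbf{C}v$, and $\mathfrak g_-$ maps $\mathbf{C}^q$ into $\mathfrak g_-v$. For $M\in\mathfrak g_0$ and $Y\in\mathfrak g_-$, we have $Mv\in\mathbf{C}v$ and
\[
MYv=[M,Y]v+YMv\in\mathfrak g_-v .
\]
Irreducibility now gives $\mathfrak g_-=\mathcal E_-$. The transposed argument gives $\mathfrak g_+=\mathcal E_+$. These two spaces generate all matrices of trace zero, so $\mathfrak g=\mathbf{C}^{q\times q}$.

The last equality is a rank condition on finitely many brackets. It therefore holds on a nonempty Zariski open set $\mathcal O\subseteq\mathcal O_1$. For real $K\in\mathcal O$, the real Lie algebra has complexification $\mathbf{C}^{q\times q}$, and so equals $\mathbf{R}^{q\times q}$.

\medskip
\noindent\textbf{\emph{Proof of Item 2}}:
Fix a word $w$, and define $\chi(K)=\tr w(G(K))$ on $\mathcal O_1$. This function is holomorphic and satisfies $|\chi(K)|\le n\|w(F(K))\|$. By the Riemann extension theorem and Liouville's theorem, it extends to a polynomial on $\mathbf{C}^{m\times n}$. We show that it is constant. We may assume $q<n$, since otherwise $\chi=0$.

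First, if $K\in\mathcal O_1$ and the gain $\Delta$ vanishes on $\mathcal Z(K)$, then
\begin{equation}
\chi(K+\Delta)=\chi(K).\label{leaf}
\end{equation}
To see this, note that $K+t\Delta\in\mathcal O_1$ for all but finitely many $t$. The tuples $F(K+t\Delta)$ and $F(K)$ agree on $\mathcal Z(K)$. For such $t$ we thus have $\mathcal Z(K)\subseteq\mathcal Z(K+t\Delta)$, and equality follows by dimension. Hence the polynomial $t\mapsto\chi(K+t\Delta)$ is constant.

Now fix $K\in\mathcal B$ and $i\in\mathcal I$. Let $\lambda$ be a movable eigenvalue of $F_i$ with left eigenvector $\ell=\ell(K)$, and choose $\eta$ with $c=\ell B_i\eta\ne0$. For a row $k$, let $\langle k\rangle$ denote the gain whose $i$-th component is $\eta k$ and whose other components are zero.

For $K'\in\mathcal B$, the row $\ell(K')$ annihilates $\ker h_i(F_i(K'))$. By Lemma \ref{lmcyc} it annihilates $\mathcal Z(K')$. Thus \eqref{leaf} gives
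\[
\chi\big(K'+t\langle\ell(K')\rangle\big)=\chi(K'),\qquad K'\in\mathcal B,\quad t\in\mathbf{C}.
\]
Put $K'=K+\epsilon\langle k\rangle$ and differentiate at $\epsilon=0$. Denoting this derivative by a dot, we obtain
\begin{equation}
\mathrm d\chi(K+t\langle\ell\rangle)\,\langle k+t\dot\ell\rangle=\mathrm d\chi(K)\,\langle k\rangle .\label{dchi}
\end{equation}
Differentiating $\ell F_i=\lambda\ell$ gives $\dot\ell F_i+ck=\dot\lambda\ell+\lambda\dot\ell$. On $\mathcal Z=\mathcal Z(K)$ this becomes
\begin{equation}
\dot\ell|_{\mathcal Z}=c\,(k|_{\mathcal Z})J,\qquad J=(\lambda I-G_i(K))^{-1}.\label{dl}
\end{equation}
The inverse exists because $\lambda$ is not a root of $h_i$.

By \eqref{leaf}, the number $\mathrm d\chi(K+t\langle\ell\rangle)\langle k\rangle$ depends on $k$ only through $y=k|_{\mathcal Z}$. Denote it by $\varphi_t(y)$. It is linear in $y$ and polynomial in $t$. Equations \eqref{dchi} and \eqref{dl} state that $\varphi_t(y(I+tcJ))=\varphi_0(y)$. Since $cJ$ is invertible,
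\[
\varphi_t(y)=\varphi_0\big(y(I+tcJ)^{-1}\big)\longrightarrow0\qquad\text{as }t\to\infty .
\]
A polynomial with this limit is zero. In particular, $\mathrm d\chi(K)\langle k\rangle=0$ for all $k$. The admissible vectors $\eta$ span $\mathbf{C}^{m_i}$, and $i\in\mathcal I$ was arbitrary. Hence $\mathrm d\chi=0$ on $\mathcal B$, and $\chi$ is constant.

Two complex tuples of the same size have the same factors if the traces of all their words agree \cite[\S7]{lam}. Thus all $G(K)$ with $K\in\mathcal O_1$ have the same factors. Let $G'$ be the direct sum of these factors.

It remains to identify $G'$ with $G$. Any gain $K$ is a limit of gains $K^p\in\mathcal O_1$. By compactness of the Grassmannian, a subsequence of $\mathcal Z(K^p)$ converges. The limit is an $F(K)$-invariant subspace on which every word has the same trace as in $G'$. So the factors of $G'$ are among those of every $F(K)$.

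For real $K\in\mathcal O$, the only additional factor is $Q(K)$. Its trace $\tr Q_1(K)=\tr F_1-\tr G_1'$ is not constant on this dense set. Given any irreducible $S$, we can therefore choose a real $K\in\mathcal O$ such that $Q(K)$ is not similar to $S$. Hence $\mu(S)$ equals the multiplicity of $S$ in $G'$, which proves Item 2.

\medskip
\noindent\textbf{\emph{Proof of Item 3}}:
We say that a real matrix has \emph{negative extreme eigenvalues} if it has two simple negative eigenvalues, and every other eigenvalue has positive real part and modulus strictly between the moduli of these two. This property is open and is preserved by multiplication with a positive scalar.

The following lemma is in the spirit of the theory of semigroups acting on flag manifolds \cite{sanmartin}; see also the invariant cone criterion in \cite{castelani}. The use of the Bruhat decomposition comes from that theory. We give a direct proof.

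\begin{lemma}\label{lmsemi}
Let $q\ge2$, and let $I,Q_1,\ldots,Q_N$ generate $\mathbf{R}^{q\times q}$ as a Lie algebra. Suppose that $\Phi_Q(\pi)$ has negative extreme eigenvalues for some path $\pi$. Then \eqref{assign} is solvable for every $M\in\mathrm{GL}^+(q)$, with the bounds on compact sets stated in Item 3.
\end{lemma}

\begin{proof}
Let $\mathscr S\subseteq\mathrm{GL}^+(q)$ be the semigroup of positive multiples of the matrices $\Phi_Q(\pi)$, and let $\mathscr S^\circ$ be its interior. By the Lie rank condition, $\mathscr S^\circ$ has points arbitrarily close to $I$ \cite{jurdjevic,krener}. Both $\mathscr S\mathscr S^\circ$ and $\mathscr S^\circ\mathscr S$ are contained in $\mathscr S^\circ$. In particular, $\mathscr S^\circ$ is dense in $\mathscr S$.

Shrinking the durations and the logarithm of the scalar joins each element of $\mathscr S$ to $I$ within $\mathscr S\cup\{I\}$. Hence any $g,h\in\mathscr S^\circ$ are both joined to $gh$ within $\mathscr S^\circ$. Thus $\mathscr S^\circ$ is connected.

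\emph{Step 1: a diagonal element.} The open set $\mathscr S^\circ$ contains a matrix with distinct eigenvalues whose arguments are rational multiples of a full turn. A power of this matrix is diagonalizable with positive eigenvalues. After a small perturbation and a real change of basis, we may assume that
\[
g=\operatorname{diag}(g_1,\ldots,g_q)\in\mathscr S^\circ,\qquad g_1>\cdots>g_q>0 .
\]
Let $D_j$ denote the leading principal minor of order $j$ in this basis.

\emph{Step 2: for $1\le j<q$, the minor $D_j$ takes both signs on $\mathscr S^\circ$.} By density, some $h\in\mathscr S^\circ$ has negative extreme eigenvalues. Perturb $h$ so that its eigenvalues $\lambda_1,\ldots,\lambda_q$ are distinct and only conjugate pairs have equal moduli. List them in order of nonincreasing modulus, and write $h=V\operatorname{diag}(\lambda_1,\ldots,\lambda_q)V^{-1}$. After conjugating $h$ by a generic real matrix near $I$, all minors of $V$ and $V^{-1}$ are nonzero. The Cauchy--Binet formula then gives
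\[
D_j(h^p)=\sum_{|\mathcal J|=j}c_{\mathcal J}\lambda_{\mathcal J}^p,\qquad \lambda_{\mathcal J}=\prod_{a\in\mathcal J}\lambda_a,\qquad c_{\mathcal J}\ne0 .
\]

If $|\lambda_j|>|\lambda_{j+1}|$, the only dominant term is the one with $\mathcal J=\{1,\ldots,j\}$. The eigenvalues $\lambda_1,\ldots,\lambda_j$ are closed under conjugation, and exactly one of them is negative. Thus $\lambda_{\mathcal J}<0$, and the sign of $D_j(h^p)$ alternates for large $p$.

Otherwise $\lambda_{j+1}=\bar\lambda_j$. There are then exactly two dominant terms. They are conjugate, and their common base $\lambda_{\mathcal J}$, up to conjugation, is not real. After division by $|\lambda_{\mathcal J}|^p$, their sum is a bounded real sequence with mean zero and positive mean square. Its upper limit is therefore positive and its lower limit is negative. Since $h^p\in\mathscr S^\circ$, Step 2 follows in both cases.

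\emph{Step 3: permutations.} Fix $j$ with $1\le j<q$. For $i\ne j$, the polynomials $D_i$ and $D_j$ are irreducible and not proportional. Their common real zero set thus has codimension at least two. Removing these finitely many algebraic sets does not disconnect $\mathscr S^\circ$. By Step 2, there is $h\in\mathscr S^\circ$ with
\[
D_j(h)=0,\qquad D_i(h)\ne0\quad\text{for all }i\ne j .
\]

Write $h=LMU$ in Bruhat form. Here $L$ is unit lower triangular, $U$ is unit upper triangular, and $M$ is monomial, meaning that it has one nonzero entry in each row and column. We have $D_i(M)=D_i(h)$ for all $i$. So the permutation of $M$ preserves $\{1,\ldots,i\}$ exactly when $i\ne j$. It is therefore the transposition of $j$ and $j+1$.

As $p\to\infty$, both $g^pL^{-1}g^{-p}$ and $g^{-p}U^{-1}g^p$ tend to $I$. For large $p$, all three bracketed factors in
\[
g^{p+1}Mg^{p+1}=\big[g\,g^pL^{-1}g^{-p}\big]\,\big[g^phg^p\big]\,\big[g^{-p}U^{-1}g^p\,g\big]
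\]
belong to $\mathscr S^\circ$. Hence $\mathscr S^\circ$ contains a monomial matrix for every adjacent transposition.

The product of these $q-1$ matrices is monomial, and its permutation is a $q$-cycle. Its $2q$-th power is a positive multiple of $I$. Therefore $I\in\mathscr S^\circ$. A semigroup that contains a neighborhood of the identity in a connected Lie group is the whole group, so $\mathscr S=\mathrm{GL}^+(q)$.

\emph{Step 4: uniformity.} Let $\mathscr S_p$ consist of the matrices $a\Phi_Q(\pi)$ for which $a$ and $|\pi|$ lie in $[1/p,p]$ and $\pi$ has at most $p$ segments. These sets are compact, increase with $p$, and cover $\mathrm{GL}^+(q)$. By Baire's theorem, one of them has an interior point $g_0$. The product of two such sets is contained in a third. Thus every $M=(Mg_0^{-1})g_0$ is an interior point of some $\mathscr S_p$, and every compact set lies in a single $\mathscr S_p$.
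\end{proof}

We now construct the gains. Let $b=B_1\eta\ne0$ with $\eta$ real. For $K\in\mathcal B$, \eqref{split} shows that $b\notin\mathcal Z(K)$. By Lemma \ref{lmcyc}, $b$ lies in no proper $F(K)$-invariant subspace. This is a polynomial rank condition, so it also holds for some real gain $K^0$. Write $F_i^0=A_i+B_iK_i^0$, and put
\[
\mathcal L_a=\operatorname{span}\{b,F_1^0b,\ldots,(F_1^0)^{a-1}b\}.
\]
The subspace $\mathcal L_n\subseteq\mathcal R_1$ is proper, contains $b$, and is invariant under $F_1^0$. Hence it is not invariant under some $F_j^0$ with $j\ne1$.

Let $l$ be the smallest index for which $\mathcal L_l$ is not invariant under some $F_j^0$, $j\ne1$. Number this mode as mode $2$. By minimality, the vectors
\[
e_a=(F_1^0)^{a-1}b,\qquad a=1,\ldots,l,
\]
are independent, and $F_2^0\mathcal L_a\subseteq\mathcal L_a$ for $a<l$. It follows that $e_{l+1}\triangleq F_2^0e_l\notin\mathcal L_l$. Complete $e_1,\ldots,e_{l+1}$ to a real basis, and use it as the coordinate basis. Define
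\[
\Lambda=\operatorname{diag}(\gamma^{w_1},\ldots,\gamma^{w_n}),\qquad
w_a=\begin{cases}a,&a\le l,\\ l+\frac12,&a>l.\end{cases}
\]
For a real row $k=[k_1,\ldots,k_{l+1},0,\ldots,0]$ to be chosen, take
\begin{equation}
K_1=K_1^0+\eta k\Lambda,\qquad K_i=K_i^0,\quad i\ne1.\label{gain}
\end{equation}
Then $F_1=F_1^0+e_1k\Lambda$ and $F_2=F_2^0$.

The map $M\mapsto\Lambda M\Lambda^{-1}$ multiplies the entry in position $(a,a')$ by $\gamma^{w_a-w_{a'}}$. For $a'<l$, column $a'$ of $F_1^0$ is $e_{a'+1}$. In its other columns the exponents are at most $\frac12$. Column $l$ of $F_2^0$ is $e_{l+1}$. In its other columns, all nonzero entries have exponents at most zero. Consequently,
\begin{align}
\lim_{\gamma\to\infty}\gamma^{-1}\Lambda F_1\Lambda^{-1}&=\sum_{a=1}^{l-1}e_{a+1}e_a^{\T}+e_1k\triangleq H_1,\label{lim1}\\
\lim_{\gamma\to\infty}\gamma^{-1/2}\Lambda F_2\Lambda^{-1}&=e_{l+1}e_l^{\T}\triangleq H_2.\label{lim2}
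\end{align}

The upper left $l\times l$ block $\Gamma$ of $H_1$ is a companion matrix. Choose $k_1,\ldots,k_l$ so that its characteristic polynomial $f$ has $l$ distinct roots, closed under conjugation, among the solutions of $\ee^{z}=\ee^{-1}$. All of these have real part $-1$, so
\[
\ee^{\Gamma}=\ee^{-1}I_l,\qquad k_1=\tr\Gamma=-l,\qquad \tr F_1=\tr F_1^0-l\gamma .
\]
The first $l$ entries of column $l+1$ of $\ee^{H_1}$ form the vector $k_{l+1}(\ee^{-1}-1)\Gamma^{-1}e_1$. Since $e_l^{\T}(zI-\Gamma)^{-1}e_1=1/f(z)$, its last entry is
\[
\vartheta=(1-\ee^{-1})\,k_{l+1}/f(0).
\]
This can be any real number.

The matrix $\ee^{H_2}\ee^{H_1}$ multiplies $e_1,\ldots,e_{l-1}$ by $\ee^{-1}$ and fixes $e_{l+2},\ldots,e_n$. On the quotient by the span of these vectors, it acts as
\[
\begin{bmatrix}1&0\\1&1\end{bmatrix}\begin{bmatrix}\ee^{-1}&\vartheta\\0&1\end{bmatrix}
=\begin{bmatrix}\ee^{-1}&\vartheta\\ \ee^{-1}&1+\vartheta\end{bmatrix}.
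\]
This block has determinant $\ee^{-1}$. Choose $k_{l+1}$ so that its trace is $-2-\frac1{2\ee}$. The eigenvalues of $\ee^{H_2}\ee^{H_1}$ are then
\begin{equation}
-2,\qquad\underbrace{1,\ldots,1}_{n-l-1},\qquad\underbrace{\ee^{-1},\ldots,\ee^{-1}}_{l-1},\qquad-\frac1{2\ee}.\label{spec}
\end{equation}

Let $\pi_\gamma=((1,\gamma^{-1}),(2,\gamma^{-1/2}))$. By \eqref{lim1} and \eqref{lim2}, the gain \eqref{gain} satisfies
\[
\lim_{\gamma\to\infty}\Lambda\Phi_{F(K)}(\pi_\gamma)\Lambda^{-1}=\ee^{H_2}\ee^{H_1}.
\]
For each $\gamma$, replace \eqref{gain} by a real gain $K(\gamma)\in\mathcal O$ that is so close to it that this limit is unchanged and each $\tr F_i$ changes by at most one. By Item 2, $\tr Q_i=\tr F_i-\tr G_i$, which proves \eqref{trace}.

Again by Item 2, the eigenvalues of $\Phi_{F(K(\gamma))}(\pi_\gamma)$ are those of $\Phi_Q(\pi_\gamma)$ together with those of $\Phi_G(\pi_\gamma)$. The latter tend to $1$, because $G$ is independent of $\gamma$ and $|\pi_\gamma|\to0$. By \eqref{spec}, for large $\gamma$ the matrix $\Phi_Q(\pi_\gamma)$ has exactly one eigenvalue near $-2$ and exactly one near $-\frac1{2\ee}$. Both are real, since nonreal eigenvalues occur in conjugate pairs. All its other eigenvalues are near $1$ or $\ee^{-1}$.

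Thus $q\ge2$, and $\Phi_Q(\pi_\gamma)$ has negative extreme eigenvalues. Item 1 and Lemma \ref{lmsemi} now give \eqref{assign} and the stated bounds. This completes the proof of Theorem \ref{thstruct}.

\end{document}
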